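\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\Hyp}[5]{{}_{#1}F_{#2}\left(\begin{matrix}#3\\#4\end{matrix}\,;\,#5\right)}

\begin{document}

\title{Multiple orthogonality with respect to Gauss' hypergeometric function via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A short proof is given of the theorem of Lima and Loureiro that identifies the $2$-orthogonal polynomials for a pair of Gauss hypergeometric weights as terminating ${}_3F_2$ series. Once a common factor is removed, the relevant moments are polynomials in their order, and the ${}_3F_2$ encodes the Lagrange formula for the value of such a polynomial at one particular point. All the orthogonality conditions and the nonzero constants then come from a single identity, with no hypergeometric sum or contour integral to evaluate. Uniqueness is obtained without the Nikishin property. The same moments lead to the differential equation, the recurrence relation, the Rodrigues-type formula for the type I functions and the Stieltjes representation of the ratio of the weights.
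\end{abstract}

\section{Introduction and motivation}

Our purpose is to simplify the proof of the explicit formula, due to Lima and Loureiro \cite[Th.~3.1]{LL}, for the multiple orthogonal polynomials on the step line associated with the weights $\W(x;a,b;c,d)$ and $\W(x;a,b+1;c+1,d)$ on $(0,1)$. Here
\begin{equation}\label{weight}
\W(x;a,b;c,d)=\frac{\Gamma(c)\Gamma(d)}{\Gamma(a)\Gamma(b)\Gamma(\delta)}\,x^{a-1}(1-x)^{\delta-1}\,\Hyp{2}{1}{c-b,d-b}{\delta}{1-x},
\qquad \delta=c+d-a-b,
\end{equation}
and the parameters satisfy
\begin{equation}\label{parameters}
a,b,c,d>0,\qquad \min\{c,d\}>\max\{a,b\}.
\end{equation}
We write $\N=\{0,1,2,\dots\}$ and $(z)_n=z(z+1)\cdots(z+n-1)$. Empty products equal $1$.

The weights enter through their moments. Whenever $a,b,c,d,\delta>0$,
\begin{equation}\label{moments}
\int_0^1x^s\,\W(x;a,b;c,d)\,\dd x=\frac{(a)_s(b)_s}{(c)_s(d)_s},\qquad s\in\N.
\end{equation}
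This is a classical integral \cite[Eq.~7.512.4]{GR}, and the earlier proofs also start from the moments. To check it, integrate the series in \eqref{weight} term by term, which is allowed because its terms are eventually of one sign. The result is
\[
\frac{\Gamma(c)\Gamma(d)}{\Gamma(a)\Gamma(b)}\,\frac{\Gamma(a+s)}{\Gamma(a+s+\delta)}\,\Hyp{2}{1}{c-b,d-b}{a+s+\delta}{1},
\]
and by Gauss' theorem the last factor equals $\Gamma(a+s+\delta)\Gamma(b+s)/\big(\Gamma(c+s)\Gamma(d+s)\big)$.

We recall the two notions of multiple orthogonality on the step line. A sequence $\{P_n\}_{n\in\N}$ of monic polynomials with $\deg P_n=n$ is \emph{$2$-orthogonal}, or of \emph{type II}, for our pair of weights if, for $k\in\N$ and $j\in\{0,1\}$,
\begin{equation}\label{typeII}
\int_0^1x^kP_n(x)\,\W(x;a,b+j;c+j,d)\,\dd x=
\begin{cases}
0,& n>2k+j,\\
N_n\neq0,& n=2k+j.
\end{cases}
\end{equation}
The \emph{type I function} $Q_{n+1}$ is a linear combination of the functions $x^k\W(x;a,b+j;c+j,d)$ with $2k+j\le n$, whose moments of orders $0,\dots,n-1$ vanish and whose moment of order $n$ is $1$.

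These polynomials are related to products of random matrices and to branched continued fractions, and their explicit formula has been proved more than once. In \cite{LL}, each integral in \eqref{typeII} is written as a ${}_5F_4$ at $1$. Its vanishing is deduced from a limiting form of Minton's summation theorem \cite{Minton}, and the theorem itself is then applied, separately for even and odd $n$, to find $N_n$. Lima \cite[Th.~6.1]{Lima} extended the formula to any number of weights, again by verification. For a closely related vector of weights, Wolfs \cite[\S2.3]{Wolfs} derived the polynomials up to a constant factor, by writing them as contour integrals and analysing the poles of the integrand. His construction was extended to mixed-type orthogonality by Ma\~nas \cite{Manas}.

The ingredients of our proof have precedents. Extracting a gamma quotient from the moments, so as to leave a polynomial, is the device used by Wolfs for type I functions \cite[\S\S2.1--2.2]{Wolfs}. The polynomials that remain in our case are those of Krattenthaler's determinant lemma \cite[Lemma~3]{Kratt}, although no determinant will be evaluated. Interpolation at consecutive integers is a familiar source of binomial identities, including those of Melzak and Minton (see \cite{AGQ,Chu}). What we add is the observation that \emph{the type II polynomial is itself an interpolation formula}. Its integral against each weight is therefore the value of an already factorised polynomial at one point, and both cases of \eqref{typeII} can be read off from the factors.

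The main theorem and its complete proof are in \S\ref{explicit}. The remaining subsections are not needed for it. They recover other results of \cite{LL} in the same notation: the differential equation in \S\ref{ode}, the recurrence relation in \S\ref{recurrence}, the type I functions in \S\ref{typeI} and the Nikishin property in \S\ref{nikishin}.

\section{Characterisation of the type II polynomials}

\subsection{Explicit expression}\label{explicit}

The following statement is \cite[Th.~3.1]{LL}, together with the constants computed in its proof.

\begin{theorem}\label{main}
Under the assumptions \eqref{parameters}, there is exactly one monic $2$-orthogonal polynomial sequence for the weights $\W(x;a,b;c,d)$ and $\W(x;a,b+1;c+1,d)$. It is given by
\begin{equation}\label{3F2}
P_n(x)=\frac{(-1)^n(a)_n(b)_n}{\left(c+\floor{\frac n2}\right)_n\left(d+\floor{\frac{n-1}2}\right)_n}\,
\Hyp{3}{2}{-n,\ c+\floor{\frac n2},\ d+\floor{\frac{n-1}2}}{a,\ b}{x},
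\end{equation}
and the constants in \eqref{typeII} are the positive numbers
\begin{equation}\label{N}
\begin{aligned}
N_{2k}&=\frac{(2k)!\,(a)_{2k}(b)_{2k}(d-a)_k(d-b)_k}{(c)_{3k}(d)_{3k}(d+k-1)_{2k}},\\
N_{2k+1}&=\frac{(2k+1)!\,(a)_{2k+1}(b+1)_{2k}(c-a+1)_k(c-b)_{k+1}}{(c+1)_{3k+1}(d)_{3k+1}(c+k)_{2k+1}}.
\end{aligned}
\end{equation}
\end{theorem}

To treat both weights and both parities together, we interlace the parameters and the weights. Set
\[
(a_0,a_1,a_2,a_3,\dots)=(b,a,b+1,a+1,\dots),\qquad
(c_0,c_1,c_2,c_3,\dots)=(c,d,c+1,d+1,\dots),
\]
so that
\begin{equation}\label{sequences}
a_{m+2}=a_m+1,\qquad c_{m+2}=c_m+1,\qquad 0<a_j<c_m\quad\text{for } j\le m,
\end{equation}
the inequalities coming from \eqref{parameters}. For $k\in\N$ and $j\in\{0,1\}$, put
\begin{equation}\label{wm}
w_{2k+j}(x)=\frac{\Gamma(a)\Gamma(b+j)}{\Gamma(c+j)\Gamma(d)}\,x^k\,\W(x;a,b+j;c+j,d).
\end{equation}
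Then \eqref{typeII} says that $P_n$ is orthogonal to $w_0,\dots,w_{n-1}$ but not to $w_n$, and \eqref{moments} becomes
\begin{equation}\label{wmoments}
\int_0^1x^sw_m(x)\,\dd x=\frac{\Gamma(s+a_m)\Gamma(s+a_{m+1})}{\Gamma(s+c_m)\Gamma(s+c_{m+1})}.
\end{equation}
We put these moments over a common denominator.

\begin{lemma}\label{factor}
Fix $n\in\N$. For $0\le m\le n$ and $s\in\N$,
\[
\int_0^1x^sw_m(x)\,\dd x=g_n(s)\,\pi_m(s),
\]
where
\[
g_n(s)=\frac{\Gamma(s+a_0)\Gamma(s+a_1)}{\Gamma(s+c_n)\Gamma(s+c_{n+1})},
\qquad
\pi_m(s)=\prod_{j=0}^{m-1}(s+a_j)\prod_{j=m}^{n-1}(s+c_j).
\]
In particular, each $\pi_m$ is a polynomial of degree $n$.
\end{lemma}

\begin{proof}
In \eqref{wmoments}, apply $\Gamma(s+a_{j+2})=(s+a_j)\Gamma(s+a_j)$ for $0\le j<m$ and $\Gamma(s+c_{j+2})=(s+c_j)\Gamma(s+c_j)$ for $m\le j<n$.
\end{proof}

The polynomials $\pi_0,\dots,\pi_{n-1}$ share the root $-c_{n-1}$, which is not a root of $\pi_n$. So it suffices to construct a polynomial whose integral against $w_m$ is $\pi_m(-c_{n-1})$.

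\begin{proof}[Proof of Theorem \ref{main}]
Let $n\ge1$ and $z=c_{n-1}$. Let $\ell_i(t)=\prod_{0\le j\le n,\,j\ne i}\frac{t-j}{i-j}$ be the Lagrange polynomials for the nodes $0,\dots,n$. Every polynomial $q$ of degree at most $n$ equals $\sum_iq(i)\ell_i$, since the two agree at all the nodes. Define
\[
R(x)=\sum_{i=0}^n\frac{\ell_i(-z)}{g_n(i)}\,x^i.
\]
By Lemma \ref{factor}, for $0\le m\le n$,
\begin{equation}\label{key}
\int_0^1R(x)w_m(x)\,\dd x=\sum_{i=0}^n\ell_i(-z)\,\pi_m(i)=\pi_m(-z)=
\begin{cases}
0,& m<n,\\
\prod_{j<n}(a_j-z)\ne0,& m=n.
\end{cases}
\end{equation}
These are all the required orthogonality conditions.

To identify $R$, note that $c_{n+1}=z+1$ and hence
\[
\ell_i(-z)=\frac{(z)_{n+1}}{n!}\,\frac{(-n)_i}{i!\,(z+i)},
\qquad
\frac1{g_n(i)}=\frac{(z+i)\,\Gamma(z+i)\Gamma(c_n+i)}{\Gamma(a_0+i)\Gamma(a_1+i)}.
\]
The factor $z+i$ cancels, so $R$ is a nonzero multiple of ${}_3F_2(-n,c_{n-1},c_n;a_0,a_1;x)$. As $c_{n-1}$ and $c_n$ are $c+\floor{n/2}$ and $d+\floor{(n-1)/2}$ in some order, its monic normalisation is \eqref{3F2}. Dividing \eqref{key} by the leading coefficient $(-1)^n(z)_n/(n!\,g_n(n))$ of $R$ gives
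\begin{equation}\label{h}
h_n:=\int_0^1P_n(x)w_n(x)\,\dd x=\frac{n!\,g_n(n)}{(c_{n-1})_n}\prod_{j=0}^{n-1}(c_{n-1}-a_j)>0.
\end{equation}
For $n=0$ we have $P_0=1$ and $h_0=g_0(0)$. The product in \eqref{h} is $(d-a)_k(d-b)_k$ if $n=2k$, and $(c-a+1)_k(c-b)_{k+1}$ if $n=2k+1$. Removing the constant factor in \eqref{wm} therefore turns \eqref{h} into \eqref{N}.

Finally, suppose that $\sum_{k\le n}t_kP_k$ is orthogonal to $w_0,\dots,w_{n-1}$. Integrating against these weights in turn gives $t_0=\dots=t_{n-1}=0$, because every $h_k$ is nonzero. Thus a polynomial of degree at most $n$ that is orthogonal to $w_0,\dots,w_{n-1}$ is a multiple of $P_n$, which proves uniqueness.
\end{proof}

\subsection{Differential equation}\label{ode}

Let $n\ge1$ and write $P_n(x)=P_n(x;a,b;c,d)=\sum_ip_ix^i$. By \eqref{3F2},
\[
(i+1)(i+a)(i+b)\,p_{i+1}=(i-n)(i+c_{n-1})(i+c_n)\,p_i.
\]
With $\vartheta=x\frac{\dd}{\dd x}$, this is the third order equation of \cite[Th.~3.3]{LL} in factorised form:
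\[
(\vartheta+a)(\vartheta+b)P_n'=(\vartheta-n)(\vartheta+c_{n-1})(\vartheta+c_n)P_n.
\]
Differentiating a ${}_3F_2$ raises all its parameters by $1$, and replacing $(c,d)$ by $(d+1,c+2)$ replaces $c_m$ by $c_{m+1}+1$. Comparing leading coefficients, we obtain Hahn's property \cite[Th.~2.4]{LL}:
\[
P_{n+1}'(x;a,b;c,d)=(n+1)\,P_n(x;a+1,b+1;d+1,c+2),\qquad n\in\N.
\]

\subsection{Recurrence relation}\label{recurrence}

The recurrence coefficients are built from quotients of the numbers \eqref{h}. Set $\lambda_0=\lambda_1=0$, $\lambda_2=ab/(cd)$ and, for $n\ge1$ and $r\in\{0,1\}$,
\[
\lambda_{3n+r}=\frac{n\,(a_{r+1}+n-1)(c_{n+r-1}-a_r)}{(c_{n+r-1}+n-1)(c_{n+r-1}+n)(c_{n+r}+n-1)},
\qquad
\lambda_{3n+2}=\frac{(a+n)(b+n)\,c_{n-1}}{(c_{n-1}+n)(c_n+n)(c_{n+1}+n)}.
\]
These are the coefficients in \cite[Th.~3.5]{LL} with $a$ and $b$ interchanged, an operation that leaves $P_n$ unchanged. They are positive from $\lambda_2$ onwards and tend to $4/27$.

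\begin{theorem}
With $P_{-1}=P_{-2}=0$, the polynomials \eqref{3F2} satisfy
\[
P_{n+1}(x)=(x-\beta_n)P_n(x)-\alpha_nP_{n-1}(x)-\gamma_{n-1}P_{n-2}(x),
\]
where, for $n\in\N$,
\begin{gather*}
\beta_n=\lambda_{3n}+\lambda_{3n+1}+\lambda_{3n+2},\qquad
\gamma_{n+1}=\lambda_{3n+2}\lambda_{3n+4}\lambda_{3n+6},\\
\alpha_{n+1}=\lambda_{3n+1}\lambda_{3n+3}+\lambda_{3n+2}\lambda_{3n+3}+\lambda_{3n+2}\lambda_{3n+4}.
\end{gather*}
\end{theorem}

\begin{proof}
We use the known method of shifting the system of weights (see \cite{BDFLM}). The derivation of \eqref{key}, \eqref{h} and uniqueness relied only on \eqref{sequences} and \eqref{wmoments}, which remain valid when the indices of $a_m$, $c_m$ and $w_m$ are all increased by $r$. Denote the resulting polynomials and constants by $P_n^{[r]}$ and $h_n^{[r]}$. We claim that
\begin{equation}\label{bidiagonal}
P_n^{[r]}=P_n^{[r+1]}+\lambda_{3n+r}P_{n-1}^{[r+1]}\quad(r=0,1),
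\qquad
xP_n^{[2]}=P_{n+1}+\lambda_{3n+2}P_n.
\end{equation}
The first relation is trivial for $n=0$. For $n\ge1$, the difference $P_n^{[r]}-P_n^{[r+1]}$ has degree less than $n$ and is orthogonal to $w_{r+1},\dots,w_{r+n-1}$. It is therefore a multiple of $P_{n-1}^{[r+1]}$, and integration against $w_{r+n}$ shows that the factor is $h_n^{[r]}/h_{n-1}^{[r+1]}$. Likewise, since $xw_m=w_{m+2}$, the difference $xP_n^{[2]}-P_{n+1}$ equals $(h_n^{[2]}/h_n)P_n$. By \eqref{h}, these quotients are $\lambda_{3n+r}$ and $\lambda_{3n+2}$. Substituting the three relations \eqref{bidiagonal} successively into $xP_n=xP_n^{[0]}$ gives the recurrence.
\end{proof}

\section{Type I functions and the ratio of the weights}

In this section we use the fact that a continuous integrable function on $(0,1)$ is determined by its moments, a consequence of the Weierstrass approximation theorem.

\subsection{Type I multiple orthogonal polynomials}\label{typeI}

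The next result is \cite[Th.~2.5]{LL}. We find the moments of $Q_{n+1}$ as in \cite[\S2.2]{Wolfs}.

\begin{theorem}
For each $n\in\N$, the type I function $Q_{n+1}$ exists, is unique and satisfies
\[
Q_{n+1}(x)=\frac{(-1)^n}{n!}\frac{\dd^n}{\dd x^n}\,
\W\left(x;a+n,b+n;c+\floor{\tfrac{n+1}2}+n,\ d+\floor{\tfrac n2}+n\right).
\]
\end{theorem}

\begin{proof}
The matrix $\big(\int_0^1P_kw_m\,\dd x\big)_{k,m=0}^n$ is triangular with nonzero diagonal, so $\big(\int_0^1x^kw_m\,\dd x\big)_{k,m=0}^n$ is invertible. This gives existence and uniqueness. By Lemma \ref{factor}, the moments of $Q_{n+1}$ are $g_n(s)q(s)$ with $\deg q\le n$, and the type I conditions force $q(s)=\binom sn/g_n(n)$.

The formula is immediate for $n=0$. For $n\ge1$, let $V(x)=n\int_x^1(t-x)^{n-1}Q_{n+1}(t)\,\dd t$, so that $V^{(n)}=(-1)^nn!\,Q_{n+1}$. Fubini's theorem yields
\[
\int_0^1x^sV(x)\,\dd x=\binom{s+n}{n}^{-1}\int_0^1t^{s+n}Q_{n+1}(t)\,\dd t=\frac{g_n(s+n)}{g_n(n)}.
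\]
By \eqref{moments}, $V$ has the same moments as the weight in the statement, so the two coincide.
\end{proof}

\subsection{Nikishin system}\label{nikishin}

Although it was not needed above, we also prove the representation on which the Nikishin property in \cite[Th.~2.1]{LL} rests. The contiguous relations behind Gauss' continued fraction follow from the moments. The rest is the classical Jacobi matrix argument for chain sequences, written out in place of the appeal to Wall's theorems \cite{Wall}. Put $e_0=0$ and, for $n\ge1$,
\[
e_n=\frac{c_{n-1}-b}{\delta+n-1}=1-\frac{c_n-a}{\delta+n-1}\in(0,1),
\qquad \kappa_n=(1-e_{n-1})\,e_n.
\]

\begin{theorem}\label{stieltjes}
There is a probability measure $\sigma$ on $[0,1]$ such that, for $0<x<1$ and $u=1-x$,
\[
\frac{\W(x;a,b;c,d)}{\W(x;a,b+1;c+1,d)}
=\cfrac{b/c}{1-\cfrac{\kappa_1u}{1-\cfrac{\kappa_2u}{1-\cdots}}}
=\frac bc\int_{[0,1]}\frac{\dd\sigma(t)}{1-tu}.
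\]
\end{theorem}

\begin{proof}
Let $F_{-1}(u)={}_2F_1(c-b,d-b-1;\delta;u)$ and $F_n(u)={}_2F_1(c_n-b,c_{n+1}-b;\delta+n;u)$ for $n\in\N$. The ratio of the weights is $\frac bcF_0/F_{-1}$. By \eqref{moments}, the function $v_n(x)=x^{a-1}u^{\delta+n-1}F_n(u)/\Gamma(\delta+n)$ has moments $g_n(s)$. We have
\[
w_0-w_1=(c-b)v_1,\qquad
u\,v_{n-1}=(\delta+n-1)v_n-(c_n-a)(c_n-b)v_{n+1}\quad(n\ge1).
\]
Indeed, after taking moments and dividing by $g_1(s)$ and $g_{n+1}(s)$ respectively, these read $(s+c)-(s+b)=c-b$ and
\[
(s+c_{n-1})(s+c_n)-(s+a)(s+b)=(\delta+n-1)(s+c_n)-(c_n-a)(c_n-b).
\]
Together they say that $F_{n-1}=F_n-\kappa_{n+1}uF_{n+1}$ for all $n\in\N$. Let $T_M(u)$ be the continued fraction with numerator $1$ in place of $b/c$, cut off after $\kappa_Mu$. Iterating the relation gives $F_0/F_{-1}=T_M(u)+O(u^{M+1})$ as $u\to0$.

Let $J$ be the symmetric tridiagonal matrix of order $M+1$ with zero diagonal and off-diagonal entries $\sqrt{\kappa_1},\dots,\sqrt{\kappa_M}$. By successive Schur complements, the top left entry of $(I-\tau J)^{-1}$ is $T_M(\tau^2)$. The eigenvalues of $J$ lie in $[-1,1]$, because
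\[
|y^{\mathsf T}Jy|\le\sum_{n=1}^M\big((1-e_{n-1})y_{n-1}^2+e_ny_n^2\big)\le|y|^2
\]
for every real vector $y$. Diagonalising $J$ and taking the even part in $\tau$, we get $T_M(u)=\int(1-tu)^{-1}\dd\sigma_M(t)$ for a probability measure $\sigma_M$ on $[0,1]$.

For $M\ge k$, the $k$th moment of $\sigma_M$ is the $k$th Taylor coefficient of $F_0/F_{-1}$. Hence $\sigma_M$ converges weakly to a probability measure $\sigma$ having these coefficients as moments, and $T_M(u)\to S(u)=\int(1-tu)^{-1}\dd\sigma(t)$ for $|u|<1$. The identity $F_0=SF_{-1}$ holds near $0$, and so in the whole unit disc. Since $F_0>0$ on $(0,1)$, we may divide by $F_{-1}$ there.
\end{proof}

Let $\theta$ be the image of the measure $\dd\sigma(t)/t$ on $(0,1]$ under $t\mapsto1-1/t$. The ratio of the weights then takes the Nikishin form
\[
\frac bc\left(\sigma(\{0\})+\int_{(-\infty,0]}\frac{\dd\theta(y)}{x-y}\right).
\]
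Two details differ from the statement of \cite[Th.~2.1]{LL} in its December 2020 version. First, the prefactor is $b/c$ rather than $c/b$, as \eqref{weight} shows. Second, the additive constant cannot always be dropped: for $d>c+1$, the behaviour of ${}_2F_1$ at $-\infty$ \cite[\S15.8(i)]{DLMF} gives $\sigma(\{0\})=(d-c-1)/(d-b-1)$. A constant term does appear in the formulas that follow that theorem in \cite{LL}.

\subsection*{Concluding remarks.}

The proof of Theorem \ref{main} does not depend on there being two weights. Suppose that \eqref{sequences} holds with period $r$ in place of $2$, and that $w_m$ has moments $\prod_{j=m}^{m+r-1}\Gamma(s+a_j)/\Gamma(s+c_j)$. Then Lemma \ref{factor} holds with the same $\pi_m$ and with $g_n(s)=\prod_{j<r}\Gamma(s+a_j)/\Gamma(s+c_{n+j})$. The identity \eqref{key} is unchanged, and it produces the polynomials
\[
{}_{r+1}F_r(-n,c_{n-1},\dots,c_{n+r-2};a_0,\dots,a_{r-1};x)
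\]
of the kind studied in \cite{Lima,Wolfs}. We have not revisited the matrix Pearson equation or the asymptotic results of \cite{LL}, and the interpolation argument makes no claim about multi-indices off the step line.

\end{document}
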